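# One inequality suffices: gradient regularity for fully nonlinear free transmission problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pimentel and Święch proved that the problem $F_1(D^2u)=f$ in $\{u>0\}$, $F_2(D^2u)=f$ in $\{u<0\}$ has a $C^{1,\alpha}$ solution if $|F_1(M)-F_2(M)|\le K+\tau\|M\|$ with $\tau$ small. We show that only the upper bound on $F_1-F_2$ is needed, so the two operators may be as far apart as ellipticity allows. The estimate extends to equations $G(u,D^2u)=f$ with no continuity in $u$. The remaining bound cannot be dropped: in every dimension $d\ge4$ we construct a Dirichlet problem with $F_1\ge F_2$ that has no differentiable solution.

## 1. Introduction

Let $d\ge2$ and $0<\lambda\le\Lambda$. For a symmetric matrix $M$, let
$$\mathcal M^+(M)=\Lambda\operatorname{tr}M^+-\lambda\operatorname{tr}M^-,\qquad \mathcal M^-(M)=-\mathcal M^+(-M).$$
An operator $F$ is *elliptic* if $\mathcal M^-(M-N)\le F(M)-F(N)\le\mathcal M^+(M-N)$ for all $M,N$. The paper [PS] uses the opposite sign convention; to translate, replace $F_i,f$ by $-F_i,-f$. A constant is *universal* if it depends only on $d,\lambda,\Lambda$.

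As in [PS], $\Omega\subset\mathbb R^d$ is a bounded domain satisfying a uniform exterior cone condition, $g\in C(\partial\Omega)$, and $f\in L^p(\Omega)$ with $p_0<p<\infty$. Here $p_0\in[d/2,d)$ is the universal exponent above which the generalized maximum principle holds. Equations with $L^p$ data are understood in the $L^p$-viscosity sense [CCKS].

For elliptic $F_1,F_2$, the free transmission problem is
$$F_1(D^2u)=f\ \text{ in }\{u>0\},\qquad F_2(D^2u)=f\ \text{ in }\{u<0\},\qquad u=g\ \text{ on }\partial\Omega. \tag{1}$$

### Previous results

Let $\alpha_0\in(0,1)$ be an exponent for which solutions of $F(D^2v)=0$, with $F$ elliptic and $F(0)=0$, have universal interior $C^{1,\alpha_0}$ estimates. Pimentel and Święch [PS, Theorem 1] construct a solution $u\in C(\overline\Omega)$ of (1). They prove that it is in $C^{1,\alpha}_{\rm loc}$, for $p>d$, $\alpha<\alpha_0$ and $\alpha\le1-d/p$, provided
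$$|F_1(M)-F_2(M)|\le K+\tau\|M\|\quad\text{for all }M,\qquad\text{with $\tau$ small.} \tag{2}$$

Pimentel and Santos [PSa] obtain $C^{1,\text{Log-Lip}}$ estimates for strong solutions with $f=1$ under further structural hypotheses. Jesus, Pimentel and Stolnicki [JPS] prove boundary estimates when both operators are close to a common one. In the plane, gradient Hölder estimates need no continuity of the coefficients [GT, Chapter 12]; see [CDS] for planar two-phase problems. For $d\ge3$, I know of no gradient estimate for general solutions of (1) without a closeness assumption.

In the negative direction, Fernández-Real [FR] recently constructed functions on $\mathbb R^4$ that are homogeneous of any degree in $(0,1)$, are $C^1$ away from the origin, and solve two different linear equations in their two phases. See also [ST]. This does not decide whether (2) can be removed from the theorem of [PS], because another solution with the same boundary values might be regular.

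### New results

We allow any number of phases. Let $G(t,\cdot)$, $t\in\mathbb R$, be elliptic operators with
$$G_0:=\sup_t|G(t,0)|<\infty.$$
No regularity in $t$ is assumed. For an open interval $I$, possibly unbounded, the operators $G^I=\sup_{t\in I}G(t,\cdot)$ and $G_I=\inf_{t\in I}G(t,\cdot)$ are elliptic.

**Definition.** A function $u\in C(\overline\Omega)$ is a *solution* of
$$G(u,D^2u)=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega, \tag{3}$$
if it takes the boundary values and, for every open interval $I$,
$$G_I(D^2u)\le f\le G^I(D^2u)\quad\text{in }\{x\in\Omega:u(x)\in I\}.$$

In the two-phase case, $G(t,\cdot)=F_1$ for $t>0$ and $G(t,\cdot)=F_2$ for $t\le0$. Then (3) means (1) together with
$$\min\{F_1,F_2\}(D^2u)\le f\le\max\{F_1,F_2\}(D^2u)\quad\text{in }\Omega. \tag{4}$$
Some condition across $\{u=0\}$ is needed for regularity, since $|x_1|$ is harmonic where it is nonzero. The solution constructed in [PS] satisfies (4), because the approximating operators there are convex combinations of $F_1$ and $F_2$.

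We write $C^{1+\alpha}$ for $C^{1,\alpha}$ if $0<\alpha<1$, and for $C^{0,1+\alpha}$ if $-1<\alpha<0$.

**Theorem 1.** *There is a universal $\bar\alpha\in(0,1)$ such that the following hold.*

**(a)** *Problem (3) has a solution.*

**(b)** *Let $\alpha\in(-1,\bar\alpha)$, $\alpha\ne0$, $\alpha\le1-d/p$. There is $\tau_0=\tau_0(d,\lambda,\Lambda,p,\alpha)>0$ with the following property. Suppose that $K\ge0$, $0\le\tau\le\tau_0$, and*
$$\min\{G(t,M),-G(s,M)\}\le K+\tau\|M\|\qquad\text{for all $M$ and all }t>s. \tag{H}$$
*Then every solution of (3) satisfies, for each $\Omega'\Subset\Omega$,*
$$\|u\|_{C^{1+\alpha}(\Omega')}\le C\big(K+G_0+\|f\|_{L^p(\Omega)}+\|g\|_{L^\infty(\partial\Omega)}\big),$$
*where $C$ depends only on $d,\lambda,\Lambda,p,\alpha$, $\operatorname{diam}\Omega$ and $\operatorname{dist}(\Omega',\partial\Omega)$.*

**(c)** *If (H) holds for all $s,t$, then $\bar\alpha$ may be replaced by $\alpha_0$ in (b).*

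**(d)** *If $G(t,M)$ is nonincreasing in $t$, then (H) holds with $K=\tau=0$ and the solution is unique.*

Since $\min\{a,-b\}\le(a-b)/2$, in the two-phase case (H) follows from the single inequality
$$F_1(M)-F_2(M)\le K+\tau\|M\|. \tag{5}$$

Parts (a) and (c) contain [PS, Theorem 1]. The main new assertion is (b). For example, if $p>d$, then *every* pair $F_1\le F_2$ gives a unique solution of (1), (4), and this solution is in $C^{1,\alpha}_{\rm loc}$. This includes $F_1=\mathcal M^-$, $F_2=\mathcal M^+$, for any ratio $\Lambda/\lambda$.

The second theorem shows that the other half of (2) does not suffice.

**Theorem 2.** *Let $d\ge4$ and $0<\gamma\le1$. For suitable $\lambda,\Lambda$ there are positively $1$-homogeneous elliptic operators $F_1\ge F_2$, and a $\gamma$-homogeneous $U\in C(\mathbb R^d)$ with $U(te_1)=|t|^\gamma$, such that for $\Omega=B_1$, $f=0$ and $g=U|_{\partial B_1}$:*

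1. *$U$ is the only solution of (1), (4).*
2. *Problem (1), even without (4), has no solution in $C(\overline{B_1})$ that is differentiable throughout $B_1$.*

*For $\gamma=1$ and all sufficiently large $d$, both conclusions also hold for a pair of (unordered) linear operators with constant coefficients.*

Thus the order of the phases matters. If the two ordered operators of Theorem 2 are exchanged, Theorem 1 gives a unique $C^{1,\alpha}_{\rm loc}$ solution. The linear example has no $W^{2,p}_{\rm loc}$ solution for $p>d$. So in [PS, Theorem 2], which gives such solutions when $F_1,F_2$ are close to a common convex operator, it is not enough that each $F_i$ be convex.

I do not know whether one can take $\bar\alpha=\alpha_0$ in (b), or whether Theorem 2 holds for $d=3$.

### Method and credit

Under (H) the equation need not be close to any equation $F(D^2u)=0$. We compare it instead with functions whose increments have subsolutions as positive parts. This property is familiar from the two-phase obstacle problem for the Laplacian [U].

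Section 3 proves a $C^{1,\bar\alpha}$ estimate for this class. Either the gradient decays, or the function is close to a nonconstant affine function. This alternative comes from the theory of the $p$-Laplacian [E]; related arguments for two-phase problems appear in [DFS, DS]. Section 4 transfers the estimate by Caffarelli's iteration [CC, Chapter 8], using compactness that is uniform in the slope, as in [IS].

The proof of (a) adapts the fixed-point argument of [PS]. The function $U$ in Theorem 2 is built by odd reflection across $\{|x|=|y|\}$, as in [FR]. The new step there is uniqueness, which we prove by sliding explicit barriers, in the spirit of [HS].

## 2. Standard tools

Write $w\in\underline S$ if $w$ is continuous and $\mathcal M^+(D^2w)\ge0$ in the viscosity sense. Write $w\in S$ if $\pm w\in\underline S$. Both classes are closed under locally uniform limits.

If $w$ is continuous and belongs to $\underline S$ in $\{w>0\}$, then $w^+\in\underline S$. Indeed, a test function touching $w^+$ from above at a zero has a local minimum there.

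We use the following known results.

**(T1) Hölder estimate** ([CC, Proposition 4.10]; see [S, CKLS] for $L^p$ data). If $\mathcal M^+(D^2u)\ge-|f|$ and $\mathcal M^-(D^2u)\le|f|$ in $B_1$, then
$$\|u\|_{C^{0,\alpha_1}(B_{1/2})}\le C(\|u\|_{L^\infty(B_1)}+\|f\|_{L^p(B_1)}).$$
The constants $\alpha_1\in(0,1)$ and $C$ depend on $d,\lambda,\Lambda,p$. They are universal for $u\in S$.

**(T2) Weak Harnack inequality and local maximum principle** [CC, Theorem 4.8]. There is a universal $\varepsilon\in(0,1)$, which may be decreased, such that for $w\ge0$ in $B_{1/2}$:

- if $-w\in\underline S$, then $\|w\|_{L^\varepsilon(B_{1/4})}\le C\inf_{B_{1/4}}w$;
- if $w\in\underline S$, then $\sup_{B_{1/4}}w\le C\|w\|_{L^\varepsilon(B_{1/2})}$.

**(T3) Lin's $W^{2,\varepsilon}$ estimate** ([CC, Section 7.1], [ASS, Proposition 3.1]). Let $u\in S$ and $|u|\le1$ in $B_1$. Let $\Theta(x)\in[0,\infty]$ be the least $A$ for which some $q\in\mathbb R^d$ satisfies
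$$|u(y)-u(x)-q\cdot(y-x)|\le A|y-x|^2\quad\text{for all }y\in B_1.$$
Then $\|\Theta\|_{L^\varepsilon(B_{1/2})}\le C$, with $\varepsilon$ and $C$ universal.

**(T4) Extremal equations** [CCKS, Section 3, in particular Corollary 3.10]. The problems $\mathcal M^\pm(D^2\psi)=f$ in $\Omega$, $\psi=g$ on $\partial\Omega$, have strong solutions in $W^{2,p}_{\rm loc}(\Omega)\cap C(\overline\Omega)$. If $w\in C(\overline\Omega)$ and $\mathcal M^+(D^2w)\ge-|f|$, then
$$\sup_\Omega w\le\sup_{\partial\Omega}w+C(d,\lambda,\Lambda,p,\operatorname{diam}\Omega)\|f\|_{L^p(\Omega)}.$$

**(T5) Stability** [CCKS, Theorem 3.8]. Viscosity inequalities are preserved when the functions and the elliptic operators converge locally uniformly.

**(T6) Solvability.** Suppose that each $A(x,\cdot)$ is elliptic and $|A(x,M)-A(y,M)|\le C|x-y|(1+\|M\|)$. Then $A(x,D^2u)=f$ in $\Omega$, $u=g$ on $\partial\Omega$, has exactly one solution in $C(\overline\Omega)$. Existence is in [CKLS]. Uniqueness follows from [IL, Theorem III.1 and Section V.1], as shown in the proof of [PS, Proposition 1].

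We can remove an $L^p$ right-hand side as follows. Let $H$ be elliptic, $f_0$ continuous, and $\psi\in W^{2,p}_{\rm loc}$ with $\mathcal M^-(D^2\psi)=\phi$. Then
$$\begin{aligned}H(D^2u)\ge f_0-\phi\ &\Longrightarrow\ H(D^2(u+\psi))\ge f_0,\\ H(D^2u)\le f_0+\phi\ &\Longrightarrow\ H(D^2(u-\psi))\le f_0.\end{aligned} \tag{6}$$
To see this, test $u$ with $\varphi-\psi$ or $\varphi+\psi$, and use $H(M-D^2\psi)\le H(M)-\phi$ or $H(M+D^2\psi)\ge H(M)+\phi$.

The next lemma is a standard variant of [CC, Theorem 5.3].

**Lemma 3.** *If $H$ is elliptic, $f\in L^p$, and $H(D^2u)\ge f\ge H(D^2v)$ in a ball, then $u-v\in\underline S$ there.*

*Proof.* First let $f$ be continuous, and let $u-v-\varphi$ have a strict local maximum at $x_0$, with $\varphi\in C^2$. Maximize $u(x)-\varphi(x)-v(y)-j|x-y|^2$ near $(x_0,x_0)$. The theorem on sums [CIL, Theorem 3.2] gives $x_j,y_j\to x_0$ and matrices $X_j\le Y_j$ with
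$$H(X_j+D^2\varphi(x_j))\ge f(x_j),\qquad H(Y_j)\le f(y_j).$$
Hence $\mathcal M^+(D^2\varphi(x_j))\ge f(x_j)-f(y_j)\to0$.

In general, take continuous $f_n\to f$ in $L^p$, and solve $\mathcal M^-(D^2\psi_n)=|f-f_n|$ with zero boundary values. By (6) and the first case, $u-v+2\psi_n\in\underline S$. By (T4), $\psi_n\to0$ uniformly. ∎

## 3. Two model classes

For $u$ defined in $B_1$, put $\delta_hu(x)=u(x+h)-u(x)$ on $B_1\cap(B_1-h)$. Define
$$E(u,r)=\frac1r\min_{\ell\text{ affine}}\|u-\ell\|_{L^\infty(B_r)}.$$
Note that $E(u,r)\le(R/r)E(u,R)$ for $r\le R$. We consider two classes of bounded functions $u\in S$ on $B_1$:

- $u\in\mathcal K$ if $(\delta_hu)^+\in\underline S$ for every $h$;
- $u\in\mathcal T$ if there is a unit vector $\nu$ such that $\delta_hu\in\underline S$ whenever $h\cdot\nu>0$.

Both are invariant under $u\mapsto a\,u(r\,\cdot)+c$, for $a>0$ and $0<r\le1$. The class $\mathcal T$ is also invariant under adding affine functions.

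**Proposition 4.** *There are universal $\bar\alpha\in(0,1)$ and $C_0$ such that every $u\in\mathcal K\cup\mathcal T$ satisfies*
$$E(u,r)\le C_0r^{\bar\alpha}E(u,1)\qquad(0<r\le1).$$

All constants in this section are universal.

**Lemma 5.** *Let $u\in S$ and $|u|\le1$ in $B_1$. If $|h|\le1/4$ and $(\delta_hu)^+\in\underline S$, then $\delta_hu\le C|h|$ in $B_{1/4}$. In particular, every $u\in\mathcal K$ is Lipschitz in $B_{1/8}$ with constant $C\|u\|_{L^\infty(B_1)}$.*

*Proof.* Let $x\in B_{1/2}$ with $\Theta(x)<\infty$, and let $q$ be as in (T3). If $q\neq0$, the choice $y=x+q/(4|q|)$ gives $|q|\le8+\Theta(x)/4$. Therefore
$$|\delta_hu(x)|\le(8+\Theta(x))|h|.$$
By (T3), $\|\delta_hu\|_{L^\varepsilon(B_{1/2})}\le C|h|$. Now apply the local maximum principle to $(\delta_hu)^+$. ∎

**Lemma 6.** *If $u\in\mathcal T$, then $E(u,r)\le Cr^{\alpha_1}E(u,1)$ for $0<r\le1$.*

*Proof.* It suffices to prove $E(u,r)\le Cr^{\alpha_1}$ when $|u|\le1$, $\nu=e_d$, and $r$ is small. Write $x=(x',x_d)$.

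By passing to the limit, $\delta_hu\in\underline S$ for $h\perp e_d$. Since $\delta_hu=-(\delta_{-h}u)(\cdot+h)$, in fact $\delta_hu\in S$ for these $h$. Lemma 5 applied to $\pm u$, followed by (T1), gives
$$\|\delta_hu\|_{C^{0,\alpha_1}(B_{1/8})}\le C|h|\qquad(h\perp e_d,\ |h|\le1/4).$$
Thus $D_{x'}u$ exists and is bounded in $C^{0,\alpha_1}(B_{1/8})$. Subtract $D_{x'}u(0)\cdot x'$ from $u$.

Put $k=(d-1)\Lambda/\lambda$ and $Q=\{|x'|^2<2kr^2,\ |x_d|<r\}$. For small $r$ we have $B_r\subset Q\Subset B_{1/8}$, and
$$|u(x)-u(0,x_d)|\le e:=Cr^{1+\alpha_1}\quad\text{in }\overline Q.$$
Let $\ell(x_d)$ be the affine function equal to $u(0,x_d)$ at $x_d=\pm r$, and let $m=\max_{|t|\le r}|u(0,t)-\ell(t)|$. The function
$$\Phi(x)=e+m\,\frac{|x'|^2+k(r^2-x_d^2)}{2kr^2}$$
satisfies $\mathcal M^+(D^2\Phi)=0$, and $\Phi\ge|u-\ell|$ on $\partial Q$. By the maximum principle, $\Phi\ge|u-\ell|$ in $Q$.

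On the axis $x'=0$ this gives $m\le e+m/2$. Hence $m\le2e$, and $|u-\ell|\le3e$ in $Q$. ∎

**Lemma 7.** *There are $\rho,\varepsilon_0\in(0,1/2)$ with the following property. If $u\in\mathcal K$, $\ell$ is affine, and $e:=\|u-\ell\|_{L^\infty(B_1)}\le\varepsilon_0|D\ell|$, then $E(u,\rho^i)\le4^{-i}e$ for all $i\ge0$.*

*Proof.* By Lemma 6, fix $\rho$ so that $E(v,\rho)\le1/8$ whenever $v\in\mathcal T$ and $|v|\le1$.

Suppose that the case $i=1$ fails for every $\varepsilon_0$. Then there are $u_k,\ell_k$ with $0<e_k\le|D\ell_k|/k$ and $E(u_k,\rho)>e_k/4$. By (T1), along a subsequence, $v_k=(u_k-\ell_k)/e_k$ converges locally uniformly to some $v\in S$ with $|v|\le1$. We may also assume $D\ell_k/|D\ell_k|\to\nu$.

If $h\cdot\nu>0$, then for large $k$
$$\frac{\delta_hu_k}{e_k}=\frac{D\ell_k\cdot h}{e_k}+\delta_hv_k>0$$
throughout its domain. Hence $\delta_hv_k\in\underline S$, and so $v\in\mathcal T$. This contradicts $E(v,\rho)\ge1/4$.

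Thus the case $i=1$ holds for some $\varepsilon_0\le\rho/4$. Let $\ell'$ attain the minimum in $E(u,\rho)$. Then $|\ell-\ell'|\le2e$ in $B_\rho$, so $|D\ell-D\ell'|\le2e/\rho\le|D\ell|/2$. Consequently $e/4\le\varepsilon_0|D\ell'|$. The pair $u(\rho\,\cdot)/\rho$, $\ell'(\rho\,\cdot)/\rho$ therefore satisfies the hypothesis, with error at most $e/4$. Iterate. ∎

**Lemma 8.** *There is $\eta\in(0,1/2)$ with the following property. If $u\in\mathcal K$ is $1$-Lipschitz in $B_1$ and $\|Du\|_{L^\infty(B_{1/4})}>1-\eta$, then some affine $\ell$ with $|D\ell|=1$ satisfies $\|u-\ell\|_{L^\infty(B_{1/4})}\le\varepsilon_0/4$.*

*Proof.* Choose a point of differentiability $x_0\in B_{1/4}$ and a unit vector $\xi$ with $\partial_\xi u(x_0)>1-\eta$. For $0<s<1/4$, the function
$$w_s=1-s^{-1}(\delta_{s\xi}u)^+$$
is nonnegative in $B_{1/2}$, and $-w_s\in\underline S$. By (T2), $\|w_s\|_{L^\varepsilon(B_{1/4})}\le Cw_s(x_0)$. Letting $s\to0$ gives
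$$\int_{B_{1/4}}w^\varepsilon\le C\eta^\varepsilon,\qquad w:=1-(\partial_\xi u)^+\in[0,1].$$
Since $|Du|\le1$, we have $|Du-\xi|^2\le2(1-\partial_\xi u)\le4w$ almost everywhere. Hence $\int_{B_{1/4}}|Du-\xi|^{2d}\le C\eta^\varepsilon$.

By Morrey's inequality, the oscillation of $u-\xi\cdot x$ in $B_{1/4}$ is at most $C\eta^{\varepsilon/(2d)}$. Take $\eta$ small. ∎

*Proof of Proposition 4.* Choose $0<\bar\alpha\le\alpha_1$ with $1-\eta\le4^{-\bar\alpha}$ and $1/4\le\rho^{\bar\alpha}$. Lemma 6 covers $\mathcal T$, so let $u\in\mathcal K$. We may assume that $E(u,1)=1$, attained by an affine $\ell$ with $\ell(0)=0$. If $\varepsilon_0|D\ell|\ge1$, Lemma 7 gives the result.

Otherwise $|u|\le1+1/\varepsilon_0$. By Lemma 5, $u$ is $C_1$-Lipschitz in $B_{1/8}$. Put
$$r_j=4^{-j}/8,\qquad m_j=C_1(1-\eta)^j.$$
As long as $\|Du\|_{L^\infty(B_{r_j})}\le m_j$, we have $E(u,r_j)\le m_j\le Cr_j^{\bar\alpha}$. If this gradient bound holds for every $j$, we are done.

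Suppose that it first fails at $j=k+1$. Lemma 8, applied to $u(r_k\,\cdot)/(r_km_k)$, gives an affine $\ell'$ with
$$|D\ell'|=m_k,\qquad\|u-\ell'\|_{L^\infty(B_{r_{k+1}})}\le\varepsilon_0m_kr_{k+1}.$$
Lemma 7, applied to $u(r_{k+1}\,\cdot)/r_{k+1}$, then gives
$$E(u,\rho^ir_{k+1})\le4^{-i}m_k\le C(\rho^ir_{k+1})^{\bar\alpha}\qquad(i\ge0).$$
The estimate now holds along a sequence of radii tending to zero whose consecutive ratios are universally bounded. It therefore holds for all $r$. ∎

## 4. Proof of Theorem 1

### Regularity: parts (b) and (c)

Let $0\le\phi\in L^p$. We say that a continuous $u$ belongs to $\mathcal A(K,\tau,\phi)$ if, for every $t\in\mathbb R$, there are elliptic $H_1,H_2$ with $H_1(0)=H_2(0)=0$ such that
$$\min\{H_1(M),-H_2(M)\}\le K+\tau\|M\|\quad\text{for all }M, \tag{7}$$
$$H_1(D^2u)\ge-\phi\ \text{ in }\{u>t\},\qquad H_2(D^2u)\le\phi\ \text{ in }\{u<t\}. \tag{8}$$
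We say that $u\in\mathcal A_0(K,\tau,\phi)$ if one such pair satisfies both inequalities of (8) in the whole domain.

Since $t$ is arbitrary, every $u\in\mathcal A$ satisfies $\mathcal M^+(D^2u)\ge-\phi$ and $\mathcal M^-(D^2u)\le\phi$ everywhere.

Both classes are invariant under adding constants. Under the rescaling $u\mapsto u(x_0+r\,\cdot)/m$, with $m>0$, the parameters become
$$\Big(\frac{r^2}{m}K,\ \tau,\ \frac{r^2}{m}\phi(x_0+r\,\cdot)\Big). \tag{9}$$
This follows on replacing $H_i(M)$ by $\frac{r^2}{m}H_i(\frac{m}{r^2}M)$.

Under (H), every solution of (3) belongs to $\mathcal A(K+G_0,\tau,|f|+G_0)$. Indeed, take
$$H_1=G^{(t,\infty)}-G^{(t,\infty)}(0),\qquad H_2=G_{(-\infty,t)}-G_{(-\infty,t)}(0),$$
and note that
$$\min\{G^{(t,\infty)}(M),-G_{(-\infty,t)}(M)\}=\sup_{t'>t>s}\min\{G(t',M),-G(s,M)\}.$$
Under the hypothesis of (c), the same argument with $G^{\mathbb R}$ and $G_{\mathbb R}$ places the solution in $\mathcal A_0(K+G_0,\tau,|f|+G_0)$.

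**Lemma 9.** *Let $-1<\alpha<\bar\alpha$. There are $r_*,\tau_0\in(0,1/2)$, depending only on $d,\lambda,\Lambda,p,\alpha$, with the following property. If $u\in\mathcal A(\tau_0,\tau_0,\phi)$ in $B_1$, $\|\phi\|_{L^p(B_1)}\le\tau_0$ and $E(u,1)\le1$, then $E(u,r_*)\le r_*^\alpha$. For $\mathcal A_0$ the same holds whenever $-1<\alpha<\alpha_0$.*

*Proof.* Fix $r_*$ with $C_0r_*^{\bar\alpha}\le r_*^\alpha/2$. Suppose that no $\tau_0$ works. Then there are $u_k\in\mathcal A(1/k,1/k,\phi_k)$ with
$$\|\phi_k\|_{L^p}\to0,\qquad E(u_k,1)\le1,\qquad E(u_k,r_*)>r_*^\alpha.$$
After adding constants, write $u_k=q_k\cdot x+v_k$ with $|v_k|\le1$. By (T1), we may assume $v_k\to v$ locally uniformly. Then
$$E(v,1)\le1,\qquad E(v,r_*)\ge r_*^\alpha. \tag{10}$$

Solve $\mathcal M^-(D^2\psi_k)=\phi_k$ in $B_1$ with zero boundary values. By (T4), $\psi_k\to0$ uniformly. By (6), $\pm v_k+\psi_k\in\underline S$, so $v\in S$.

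*Claim.* Let $B$ be a ball with $B,\,B+h\Subset B_1$. Suppose that for all large $k$ there is a level $t_k$ with
$$u_k>t_k\ \text{ in }B+h,\qquad u_k<t_k\ \text{ in }B. \tag{11}$$
Then $\delta_hv\in\underline S$ in $B$.

To prove this, let $H_1^k,H_2^k$ be the operators associated with $u_k$ and $t_k$. They are uniformly Lipschitz and vanish at $0$. Along a subsequence they converge locally uniformly to elliptic operators $H_1,H_2$. By (6), (7), (8) and stability,
$$H_1(D^2v)\ge0\ \text{ in }B+h,\qquad H_2(D^2v)\le0\ \text{ in }B,\qquad\min\{H_1,-H_2\}\le0.$$
If $H_2(M)\le0$, then $H_2(M-sI)<0$ for every $s>0$. This forces $H_1(M-sI)\le0$, and hence $H_1(M)\le0$. Therefore $H_1(D^2v)\le0$ in $B$. Lemma 3, applied to $v(\cdot+h)$ and $v$, proves the claim.

After passing to a subsequence, one of two cases occurs.

*Case 1: $q_k\to q$.* Then $u_k\to u:=q\cdot x+v$ locally uniformly. If $\delta_hu(x_0)>0$, then (11) holds in a small ball about $x_0$ with $t_k=\frac12(u(x_0)+u(x_0+h))$. Thus $\delta_hu\in\underline S$ in $\{\delta_hu>0\}$, and $u\in\mathcal K$.

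*Case 2: $|q_k|\to\infty$ and $q_k/|q_k|\to\nu$.* Let $h\cdot\nu>0$ and $x_0\in B_1\cap(B_1-h)$. Take a small ball $B$ about $x_0$, of radius less than $h\cdot\nu/4$. Since $|v_k|\le1$, condition (11) holds for large $k$ with $t_k=q_k\cdot(x_0+h/2)$. Thus $v\in\mathcal T$.

The quantity $E$ is unchanged by adding affine functions. In both cases Proposition 4 gives $E(v,r_*)\le C_0r_*^{\bar\alpha}\le r_*^\alpha/2$, contradicting (10).

For $\mathcal A_0$, the proof of the claim gives $H_1(D^2v)=0$ in all of $B_1$. Hence $E(v,r)\le Cr^{\alpha_0}$. We reach the same contradiction by choosing $r_*$ at the outset with $Cr_*^{\alpha_0}\le r_*^\alpha/2$. ∎

Now let $u$ be a solution as in (b) or (c). Put
$$\phi=|f|+G_0,\qquad Z=\|u\|_{L^\infty(\Omega)}+K+G_0+\|\phi\|_{L^p(\Omega)}.$$
We may assume $Z>0$. Let $R=\min\{1,\frac12\operatorname{dist}(\Omega',\partial\Omega)\}$ and $L=\max\{R^{-1-\alpha},1/\tau_0\}$. For $x_0\in\Omega$ with $\operatorname{dist}(x_0,\partial\Omega)>R$, we claim that
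$$E(u(x_0+\cdot),r)\le LZr^\alpha\qquad\text{for }r=r_*^jR,\ j\ge0. \tag{12}$$

For $j=0$ this follows from the choice of $L$. Suppose it holds at $r$, and set $\tilde u=u(x_0+r\,\cdot)/(LZr^{1+\alpha})$. Then $E(\tilde u,1)\le1$. By (9), the parameters of $\tilde u$ satisfy
$$\tilde K\le r^{1-\alpha}/L\le\tau_0,\qquad\|\tilde\phi\|_{L^p(B_1)}\le r^{1-\alpha-d/p}/L\le\tau_0.$$
Lemma 9 gives (12) at $r_*r$.

Hence $u$ is within $CZr^{1+\alpha}$ of an affine function on $B_r(x_0)$, for every such $x_0$ and every $r\le R$. Campanato's characterization of Hölder spaces gives $\|u\|_{C^{1+\alpha}(\Omega')}\le CZ$. Finally, (T4) gives $\|u\|_{L^\infty}\le\|g\|_{L^\infty}+C\|\phi\|_{L^p}$. This proves (b) and (c).

### Existence: part (a)

Let $G_n(t,M)$ be the piecewise linear interpolation in $t$ of the values $G(j/n,M)$, $j\in\mathbb Z$. Each $G_n(t,\cdot)$ is elliptic, $|G_n(t,0)|\le G_0$, and
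$$|G_n(t,M)-G_n(s,M)|\le C_n|t-s|(1+\|M\|).$$
For $v\in C(\overline\Omega)$, let $J_nv$ be the mollification of $v\chi_\Omega$ at scale $1/n$. By (T6), there is a unique solution $w=T_nv$ of
$$G_n(J_nv(x),D^2w)=f\ \text{ in }\Omega,\qquad w=g\ \text{ on }\partial\Omega.$$

With $\phi=|f|+G_0$, we have $\mathcal M^+(D^2w)\ge-\phi$ and $\mathcal M^-(D^2w)\le\phi$. Let $\underline u,\overline u$ be strong solutions of $\mathcal M^-(D^2\underline u)=\phi$ and $\mathcal M^+(D^2\overline u)=-\phi$ with boundary values $g$. The maximum principle gives $\underline u\le w\le\overline u$. Together with (T1), this places all the functions $T_nv$ in one compact subset of $C(\overline\Omega)$, independent of $n$ and $v$.

By compactness, (T5) and uniqueness, each $T_n$ is continuous. Schauder's theorem gives a fixed point $u_n$. Along a subsequence, $u_n\to u$ uniformly, and then $J_nu_n\to u$ locally uniformly.

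Let $I$ be an open interval and $B\Subset\{x\in\Omega:u(x)\in I\}$ a ball. For large $n$ and $x\in B$, the operator $G_n(J_nu_n(x),\cdot)$ is a convex combination of operators $G(t,\cdot)$ with $t\in I$. Hence $G_I(D^2u_n)\le f\le G^I(D^2u_n)$ in $B$. By (T5), $u$ solves (3).

### Uniqueness: part (d)

Condition (H) follows from $\min\{a,-b\}\le(a-b)/2$. Let $u,v$ be solutions and suppose $u(x_0)>v(x_0)$. Choose $t$ and a ball about $x_0$ in which $u>t>v$. Monotonicity gives $G^{(t,\infty)}\le G(t,\cdot)\le G_{(-\infty,t)}$, so in this ball
$$G(t,D^2u)\ge f\ge G(t,D^2v).$$
By Lemma 3, $u-v\in\underline S$ in $\{u>v\}$. Thus $(u-v)^+\in\underline S$ in $\Omega$, and it vanishes on $\partial\Omega$. The maximum principle gives $u\le v$, a contradiction. By symmetry, $u=v$. ∎

**Remark.** Uniqueness can fail if $K>0$ in (5). For $F_1=\operatorname{tr}+1$, $F_2=\operatorname{tr}-1$ and $f=g=0$ on $B_1$, both functions $\pm(1-|x|^2)/(2d)$ are solutions.

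## 5. Proof of Theorem 2

Write $X=(x,y,z)\in\mathbb R^m\times\mathbb R^m\times\mathbb R^{d-2m}$, and put $\sigma=|x|^2$, $\theta=|y|^2$. We identify a function of $(\sigma,\theta)$ with the corresponding function of $X$.

Let $\mu=\gamma/2\in(0,1/2]$, let $N\ge1200$ be a large integer, and set $a=N+1-\mu$. For parameters $b,\kappa>0$, define
$$L_1=\sigma\partial_\sigma^2+a\partial_\sigma+\kappa(\theta\partial_\theta^2+b\partial_\theta),\qquad L_2=\kappa(\sigma\partial_\sigma^2+b\partial_\sigma)+\theta\partial_\theta^2+a\partial_\theta.$$

### Step 1. The homogeneous profile

For $\sigma>0$, set
$$W(\sigma,\theta)=\sigma^\mu-\sum_{j=1}^Nc_j\theta^j\sigma^{\mu-j},\qquad c_j=\beta_j\prod_{i=0}^{j-1}\frac{N-i}{\kappa(b+i)},$$
where $\beta_j=\mu(1-\mu)\cdots(j-1-\mu)/j!>0$. The $\beta_j$ are the Taylor coefficients of $1-(1-t)^\mu$, so $\sum_{j\ge1}\beta_j=1$.

With $c_0=-1$ and $c_{N+1}=0$, we have
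$$\kappa(j+1)(b+j)c_{j+1}=(j-\mu)(N-j)c_j\qquad(0\le j\le N).$$
This recurrence says exactly that $L_1W=0$.

We choose the parameters so that $\sum_{j=1}^Nc_j=1$, in one of two ways.

- **Ordered case:** $m=2$, $\kappa=1$, and $b\in(0.9N,N)$.
- **Linear case:** $\mu=1/2$, $m=2N+1$, $b=a=m/2$, and $\kappa\in(0.9,1)$.

Both choices are possible for large $N$. At $b=N$ in the first case, or $\kappa=1$ in the second, we have $c_j\le\beta_j$, so the finite sum is less than $1$. At the other endpoint, $c_j\to\beta_j(10/9)^j$ for each fixed $j$ as $N\to\infty$, so the sum exceeds $1$ for large $N$. The intermediate value theorem applies.

Thus $W>0$ for $0\le\theta<\sigma$, and $W=0$ for $\theta=\sigma$. Also $W_\theta<0$, $W_{\theta\theta}\le0$, and
$$W_\sigma=\sigma^{\mu-1}\sum_{j=0}^Nw_j(\theta/\sigma)^j>0,\qquad w_j:=(j-\mu)c_j>0.$$

We claim that $Q:=-\sigma W_{\sigma\sigma}/W_\sigma$ satisfies
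$$Q\ge\tfrac12,\qquad5Q+2<a\qquad(0\le\theta\le\sigma). \tag{13}$$
Indeed, $Q$ is the average of the numbers $j+1-\mu$ with weights $w_j(\theta/\sigma)^j$. This gives the lower bound. In both cases $\kappa(b+j)\ge0.9(N+j)$, so for $\lceil N/10\rceil\le j<N$,
$$\frac{w_{j+1}}{w_j}=\frac{(j+1-\mu)(N-j)}{\kappa(j+1)(b+j)}\le\frac{N-j}{0.9(N+j)}\le\frac{10}{11}.$$
Therefore
$$Q\le\lceil N/10\rceil+1+\sum_{i\ge1}i(10/11)^i\le N/10+112.$$
It follows that $5Q+2\le N/2+562<a$, proving (13).

Define $U(0,0)=0$ and
$$U(\sigma,\theta)=\begin{cases}W(\sigma,\theta),&\theta\le\sigma,\\-W(\theta,\sigma),&\theta\ge\sigma.\end{cases}$$
Euler's identity gives $W_\sigma+W_\theta=0$ on the diagonal. Hence $U$ is locally $C^{1,1}$ away from $(\sigma,\theta)=(0,0)$, and there $U_\sigma>0>U_\theta$. In $\{\theta>\sigma\}$ we have $L_2U=0$ and $U_{\sigma\sigma}\ge0$.

As a function of $X$, $U$ is continuous and $\gamma$-homogeneous, and $U(te_1)=|t|^\gamma$.

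### Step 2. The operators

For a function $V(\sigma,\theta)$, the block $D_x^2V$ has the eigenvalue $2V_\sigma$ with multiplicity $m-1$, and one further eigenvalue $2V_\sigma+4\sigma V_{\sigma\sigma}$. The block $D_y^2V$ is analogous.

In the ordered case, let $e_x(M)$ and $e_y(M)$ be the largest eigenvalues of the $2\times2$ blocks $M_{xx}$ and $M_{yy}$. Put
$$F_1(M)=\tfrac14\operatorname{tr}M+\tfrac{b-1}2\big(e_x(M)+e_y(M)\big)+\tfrac{a-b}2\max\{e_x(M),e_y(M)\},$$
and $F_2(M)=-F_1(-M)$. These operators are elliptic with $\lambda=1/4$ and $\Lambda=a$. Since $F_1$ is convex and positively $1$-homogeneous, $F_1\ge F_2$.

In the linear case, take
$$F_1(D^2u)=\tfrac14(\Delta_x+\kappa\Delta_y+\Delta_z)u,\qquad F_2(D^2u)=\tfrac14(\kappa\Delta_x+\Delta_y+\Delta_z)u.$$

In both cases, the eigenvalue formulas give
$$\begin{aligned}F_1(D^2V)&=L_1V&&\text{if }V_{\sigma\sigma}\le0,\ V_{\theta\theta}\le0,\ V_\sigma\ge V_\theta,\\F_2(D^2V)&\le L_2V&&\text{always.}\end{aligned} \tag{14}$$
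For the second line in the ordered case, use $e_x(-D^2V)\ge-2V_\sigma$ and $e_y(-D^2V)\ge-2V_\theta$.

In both cases the map
$$u\mapsto u^*,\qquad u^*(x,y,z)=-u(y,x,z),$$
preserves the equations in (1) and (4) with $f=0$. Moreover $U^*=U$.

### Step 3. A strict supersolution

Let
$$\Sigma(\sigma)=\sigma+\frac1{3(1+\sigma)},\qquad V(\sigma,\theta)=U(\Sigma(\sigma),\theta).$$
Since $\Sigma\ge1/3$, we have $V\in C^{1,1}_{\rm loc}(\mathbb R^d)$. Its zero set is the smooth hypersurface $\{\theta=\Sigma(\sigma)\}$, and $V$ is smooth elsewhere. We show that
$$F_1(D^2V)<0\ \text{ in }\{V>0\},\qquad F_2(D^2V)<0\ \text{ in }\{V<0\}. \tag{15}$$

Put $\omega=(1+\sigma)^{-2}$. Then
$$\Sigma'=1-\frac\omega3,\qquad\sigma\Sigma''\le\frac{2\omega}3,\qquad\Sigma\Sigma''\le\frac{2(1+3\sigma)}{9(1+\sigma)^3}\le\frac29\le\frac12(\Sigma')^2. \tag{16}$$
Also $1-\sigma/\Sigma=(1+3\sigma+3\sigma^2)^{-1}\le\omega$. Hence
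$$0\le1-\frac{\sigma(\Sigma')^2}{\Sigma}\le\Big(1-\frac\sigma\Sigma\Big)+\big(1-(\Sigma')^2\big)\le\frac{5\omega}3. \tag{17}$$
Below, $Q$ and the derivatives of $U$ are evaluated at $(\Sigma(\sigma),\theta)$.

In $\{V>0\}$, (13) and (16) give
$$V_{\sigma\sigma}=U_\sigma\big(\Sigma''-Q(\Sigma')^2/\Sigma\big)\le0.$$
Also $V_{\theta\theta}\le0$ and $V_\sigma>0>V_\theta$. So $F_1(D^2V)=L_1V$ by (14). Subtracting the identity $(L_1U)(\Sigma,\theta)=0$, we obtain
$$L_1V=U_\sigma\Big[Q\Big(1-\frac{\sigma(\Sigma')^2}\Sigma\Big)+\sigma\Sigma''-\frac{a\omega}3\Big]\le\frac\omega3U_\sigma(5Q+2-a)<0.$$

In $\{V<0\}$ we use $L_2U=0$, $U_{\sigma\sigma}\ge0$, (16) and (17):
$$L_2V=\kappa\Big[\big(\sigma(\Sigma')^2-\Sigma\big)U_{\sigma\sigma}+\Big(\sigma\Sigma''-\frac{b\omega}3\Big)U_\sigma\Big]\le\frac{\kappa\omega}3(2-b)U_\sigma<0.$$
Together with (14), this proves (15).

### Step 4. Sliding

For $R>0$, set
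$$V_R(X)=R^\gamma V(X/R)=U\Big(\sigma+\frac{R^4}{3(R^2+\sigma)},\ \theta\Big).$$
Each $V_R$ satisfies (15), and $V_R>U$. Uniformly on $\overline{B_1}$, we have $V_R\to U$ as $R\to0$ and $V_R\to+\infty$ as $R\to\infty$.

Let $u\in C(\overline{B_1})$ solve (1) with $f=0$ and $g=U|_{\partial B_1}$. Assume either that $u$ satisfies (4), or that $u$ is differentiable throughout $B_1$. We prove that $u=U$.

Suppose $u>U$ somewhere. Let $R$ be the largest number with $\min_{\overline{B_1}}(V_R-u)\le0$. Then $u\le V_R$, with equality at some point $X_0$. This point is interior, because $V_R>U=u$ on $\partial B_1$. By (15) and the equations in (1), no contact point lies in $\{V_R\ne0\}$. Thus $V_R(X_0)=0$.

We first check that $u$ is differentiable at $X_0$ under either assumption. If (4) holds, then $u\in S$. Since $V_R\in C^{1,1}_{\rm loc}$, some quadratic polynomial $P$ touches $V_R$, and hence $u$, from above at $X_0$. Near $X_0$ the function $P-u$ is nonnegative and satisfies both Pucci inequalities with bounded right-hand sides. It vanishes at $X_0$. The Harnack inequality [CC, Theorem 4.3] gives $P-u=O(|X-X_0|^2)$, so $u$ is differentiable at $X_0$.

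Consequently $w=V_R-u$ is differentiable at its interior minimum $X_0$, and $Dw(X_0)=0$.

On the other hand, choose a ball $B\subset B_1\cap\{V_R<0\}$ with $X_0\in\partial B$. In $B$ we have $u<V_R<0$ and $F_2(D^2u)=0>F_2(D^2V_R)$. Hence $w>0$ and $\mathcal M^-(D^2w)\le0$ in $B$. By Hopf's lemma, the inward normal derivative of $w$ at $X_0$ is positive. This is a contradiction.

Therefore $u\le U$. The same argument applied to $u^*$ gives $u\ge U$, so $u=U$.

By Theorem 1(a), a solution of (1), (4) exists. It must equal $U$, which proves conclusion 1. Since $U(te_1)=|t|^\gamma$ is not differentiable at $t=0$, conclusion 2 follows as well. ∎
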